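\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Jh}{J_{\mathrm{hom}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\title{Free energy of self-attracting heterogeneous chains\\ with excluded volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polymer that is free to fold brings together monomers which are far apart along its backbone. We study self-avoiding chains in $\Z^d$, $d\ge2$, whose monomers have independent random types and interact through an arbitrary summable pair potential. We prove that, at every temperature, the free energy per monomer at prescribed elongation converges almost surely to a deterministic convex function. In particular, the free energy of the interacting self-avoiding walk exists for every strength of the attraction and equals that of polygons. Earlier results required repulsion or, for related models, weak attraction.

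We replace the infinite repulsion by a finite penalty, pass to the limit by subadditivity, and remove the penalty by a geometric repair of the chain. A planar example shows that independence of the types cannot be weakened to stationarity and ergodicity.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the thermodynamic limit of heterogeneous chains that can fold, such as proteins or synthetic copolymers. Two effects compete in such a chain: the excluded volume, which is an infinitely strong repulsion at distance zero, and the attraction at positive distance. Because of the first, two chains cannot in general be joined, since their ends may be buried. Because of the second, a chain cannot be cut in two without losing contacts. Thus both of the usual subadditivity arguments fail, and the very existence of the free energy has been a long-standing problem.\\

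We describe a chain of $n+1$ monomers by a self-avoiding walk $x=(x_0,\dots,x_n)$ in $\Z^d$. The $i$th monomer has a random type $\omega_i$, and the energy is
\begin{equation}\label{eq:H}
H(\omega,x)=\sum_{0\le i<j\le n}W(\omega_i,\omega_j,x_i-x_j).
\end{equation}
No sign or smallness condition is imposed on $W$. Our main result, Theorem~\ref{thm:main}, concerns chains with $x_n-x_0\approx nz$. It states that their free energy per monomer converges almost surely to a deterministic convex function $\Jh(z)$. This function also determines the limits for free chains, for closed chains and for chains pulled by a force in any direction. The ground state energy converges as well.\\

The result is of interest already for a single type of monomer and a contact interaction. This is the \emph{interacting self-avoiding walk}, the standard lattice model of polymer collapse. Let $m(x)$ be the number of pairs of monomers that are lattice neighbours but not bonded, and put
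\begin{equation}\label{eq:isaw}
c_n(\beta)=\sum_{\text{$n$-step self-avoiding walks }x}e^{\beta m(x)},\qquad
p_n(\beta)=\sum_{\text{$n$-step polygons }x}e^{\beta m(x)},
\end{equation}
where walks and polygons are counted up to translation. We obtain
\begin{equation}\label{eq:isawlimit}
\lim_{n\to\infty}\frac1n\log c_n(\beta)=\lim_{n\to\infty,\ n\text{ even}}\frac1n\log p_n(\beta)\qquad\text{for all }\beta\in\R,\ d\ge2 .
\end{equation}
For attractive interactions, $\beta>0$, both the existence of the left-hand side and the equality were left open in \cite{TJOW}. As a second example, let each monomer be hydrophobic or polar, independently, and let only hydrophobic contacts be rewarded. This is the HP model of protein folding \cite{LD}. We find that the free energy and the optimal folding energy per monomer of a random sequence have deterministic limits.\\

Our strategy comes from the work of Lauerbach, Neukamm, Sch\"affner and Schl\"omerkemper \cite{LNSS} on random Lennard-Jones chains on the line. They approximate the singular potentials from below by Lipschitz ones and obtain densities $\Jh^L$ by subadditivity. They then prove that $\Jh^L\to\Jh$: for large $L$ a competitor enters the singular region only a little, and this can be corrected at small cost. We apply these three steps to the excluded volume. In \cite{LNSS} the correction redistributes length among the bonds. In a densely folded chain there is no room for this, and in the plane there are topological obstructions as well. We create room by inserting thin corridors into the lattice, we empty the cells in which the walk meets itself, and we reconnect the remaining pieces in a different order. Independence of the types makes the reordering harmless. Proposition~\ref{prop:example} shows that the theorem fails for general stationary ergodic sequences, in contrast to the situation on the line.

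Section~\ref{sec:model} introduces the model and Section~\ref{sec:main} states the results. The approximation is defined in Section~\ref{sec:cell}. All proofs are given in Section~\ref{sec:proofs}; the geometric construction is Lemma~\ref{lem:repair}.\\

We close with a discussion of earlier work. For $\beta=0$, \eqref{eq:isawlimit} is due to Hammersley \cite{Ham}. Tesi, Janse van Rensburg, Orlandini and Whittington \cite{TJOW} proved in $d=3$ that the polygon limit exists for all $\beta$ and that \eqref{eq:isawlimit} holds for $\beta\le0$. Ueltschi \cite{Uel} and Hammond and Helmuth \cite{HH} established the limit for variants of the model with sufficiently weak attraction, and P\'etr\'elis and Torri \cite{PT} did so for prudent walks; see \cite{dH} for background. For random sequences the limit is known for unfolded walks \cite{OTW} and for polygons \cite{JOTW}, see the review \cite{SW}. Both are classes that can be concatenated. Pulled chains were analysed by Ioffe and Velenik \cite{IV} for purely attractive or purely repulsive interactions and small perturbations of them. To our knowledge, no earlier result covers unrestricted self-avoiding walks with strong attraction. Walks in a disordered \emph{lattice}, as in \cite{Lac}, pose a different problem.

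Several of our tools are classical. A finite penalty for self-intersections goes back to Domb and Joyce \cite{DJ}, subadditivity with an error term to de Bruijn and Erd\H{o}s \cite{dBE}, and the merging of cycles by exchanging edges is familiar from the travelling salesman problem \cite{Karp}. The counterexample is motivated by the spirals of oriented self-avoiding walks \cite{BCFGO}.

\section{Discrete model -- random self-interacting chains}\label{sec:model}

We fix $d\ge2$ and write $|\cdot|$ for the $\ell^1$-norm. A \emph{walk} with $n\ge1$ steps is a sequence $x=(x_0,\dots,x_n)$ in $\Z^d$ with $|x_{i+1}-x_i|=1$. The edges $\{x_i,x_{i+1}\}$ are its \emph{bonds}. A \emph{chain} is a walk whose sites are distinct. The possible end-to-end vectors of walks and the possible macroscopic elongations form the sets
\[
Y_n:=\{y\in\Z^d:\ |y|\le n,\ |y|\equiv n \bmod 2\},\qquad K:=\{z\in\R^d:\ |z|\le1\}.
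\]
We write $(n,y)\to z$ for a sequence of pairs with $n\to\infty$, $y\in Y_n$ and $y/n\to z$.

\subsection{Interaction potentials}

Let $S$ be a measurable space, the set of types.

\begin{definition}\label{def:W}
A measurable map $W:S\times S\times(\Z^d\setminus\{0\})\to\R$ is an \emph{admissible potential} if the following holds.
\begin{itemize}
\item[(W1)] (Symmetry) $W(a,b,u)=W(b,a,-u)$.
\item[(W2)] (Summability) $|W(a,b,u)|\le v(u)$ for an even function $v$ with $0<M:=\sum_{u\ne0}v(u)<\infty$.
\end{itemize}
We set $g(R):=\sum_{|u|>R}v(u)$, so that $g(R)\to0$ as $R\to\infty$.
\end{definition}

\begin{remark}
Every bounded symmetric potential of finite range is admissible. For $d\le5$, so are Lennard-Jones potentials with bounded, type-dependent coefficients. The sum \eqref{eq:H} includes bonded pairs. If $W$ is isotropic, they contribute a term that does not depend on $x$, so they may be omitted.
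\end{remark}

\subsection{Random setting}

\begin{assumption}\label{ass}
The potential $W$ is admissible, the types $(\omega_i)_{i\ge0}$ are independent and identically distributed, and the inverse temperature satisfies $0<\beta<\infty$.
\end{assumption}

The law of $\omega_0$ is arbitrary. A point mass gives a homopolymer.

\subsection{Energy}

For $y\in Y_n\setminus\{0\}$ let $\mathcal A_n(y)$ be the set of chains with $n$ steps from $0$ to $y$. With $H$ as in \eqref{eq:H}, the partition functions with prescribed and with free ends are
\[
Z_n(\omega,y):=\sum_{x\in\mathcal A_n(y)}e^{-\beta H(\omega,x)},\qquad Z_n(\omega):=\sum_{y\in Y_n\setminus\{0\}}Z_n(\omega,y).
\]
Closed chains correspond to $|y|=1$. Whenever $Z_n(\omega,y)$ appears, $y\neq0$ is understood.

The set $\mathcal A_n(y)$ is never empty. Indeed, by symmetry we may assume that $y$ has nonnegative coordinates. Take a shortest path from $0$ to $y$, with first bond $\{0,e_i\}$. Replace this bond by a hairpin of depth $(n-|y|)/2$ in a direction $-e_j$, $j\ne i$.

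\section{Thermodynamic limit -- the main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. There is a deterministic function $\Jh:K\to\R$, which is bounded, even, convex and lower semicontinuous, such that almost surely the following statements hold.
\begin{itemize}
\item[(i)] For all $z\in K$ and all sequences $(n,y)\to z$ we have $\liminf-\frac1n\log Z_n(\omega,y)\ge\Jh(z)$. If $|z|<1$, then
\[
\lim_{(n,y)\to z}-\frac1n\log Z_n(\omega,y)=\Jh(z).
\]
\item[(ii)] For every continuous $\Phi:K\to\R$,
\[
\lim_{n\to\infty}\frac1n\log\sum_{y\in Y_n\setminus\{0\}}e^{n\Phi(y/n)}Z_n(\omega,y)=\max_{z\in K}\big(\Phi(z)-\Jh(z)\big).
\]
\item[(iii)] Free and closed chains have the same free energy:
\[
\lim_{n\to\infty}\frac1n\log Z_n(\omega)=\lim_{n\to\infty,\ n\text{ odd}}\frac1n\log\sum_{|y|=1}Z_n(\omega,y)=-\Jh(0).
\]
\end{itemize}
\end{theorem}
(See Section~\ref{sec:proofmain} for the proof.)

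\smallskip

The choice $\Phi(z)=h\cdot z$ in (ii) describes a chain pulled by a force $h\in\R^d$. In its general form, (ii) is the quenched Laplace principle for the elongation $x_n/n$ of the free chain, with rate function $\Jh-\Jh(0)$. The theorem has the following consequences; in the first we indicate the dependence on $\beta$.

\begin{corollary}\label{cor:ground}
Under Assumption~\ref{ass}, the limit $e(z):=\lim_{\beta\to\infty}\beta^{-1}\Jh(z;\beta)$ exists for $|z|<1$. Almost surely,
\[
\lim_{(n,y)\to z}\frac1n\min_{x\in\mathcal A_n(y)}H(\omega,x)=e(z)\quad\text{for all }|z|<1,\qquad
\lim_{n\to\infty}\frac1n\min_{y}\min_{x\in\mathcal A_n(y)}H(\omega,x)=e(0).
\]
\end{corollary}

\begin{corollary}\label{cor:isaw}
For the interacting self-avoiding walk \eqref{eq:isaw}, both limits in \eqref{eq:isawlimit} exist and they are equal, for every $\beta\in\R$ and $d\ge2$.
\end{corollary}

Some assumption beyond ergodicity is necessary, at least in the plane.

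\begin{proposition}\label{prop:example}
Let $d=2$. There are an admissible contact potential and a stationary ergodic sequence of types such that, for $\beta>12\log4$ and every realization, $\frac1n\log Z_n(\omega)$ does not converge. The ground state energy per monomer does not converge either.
\end{proposition}

We do not know whether ergodicity suffices for $d\ge3$. We also make no claim about the existence of a collapse transition.

\section{Asymptotic cell formula}\label{sec:cell}

The obstacle to subadditivity is that a single overlap has infinite cost. We therefore give it a finite one.

\begin{definition}
Let $x$ be a walk. An index $i$ is \emph{single} if $x_i\ne x_j$ for all $j\neq i$. We denote by $D(x)$ the number of indices that are not single, and we extend $H$ to all walks by restricting the sum \eqref{eq:H} to pairs of single indices. For $L\ge0$ and $y\in Y_n$ we set
\[
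Z_n^L(\omega,y):=\sum_{x_0=0,\ x_n=y}e^{-\beta H(\omega,x)-LD(x)},\qquad a_L(n,y):=\E\log Z_n^L(\cdot,y),
\]
where the sum runs over all walks with $n$ steps. For $z\in K$ we define
\[
\Jh^L(z):=\inf\Big\{\liminf-\tfrac1n a_L(n,y):\ (n,y)\to z\Big\},\qquad \Jh(z):=\sup_{L\ge0}\Jh^L(z).
\]
\end{definition}

Single monomers occupy distinct sites. Hence the terms of $H$ that contain a given index have total absolute value at most $M$, and $|H|\le Mn$. For $y\ne0$ there is a walk from $0$ to $y$ with $D=0$, and for $y=0$ there is one with $D=2$. With $C_0:=\log(2d)+\beta M$ this gives
\begin{equation}\label{eq:bounds}
-\beta Mn-2L\le\log Z_n^L(\omega,y)\le C_0n,\qquad |\Jh^L|\le C_0 .
\end{equation}
Moreover, $Z_n^L$ is nonincreasing in $L$ and $Z_n\le Z_n^L$. For finite $L$, a subadditivity argument applies.

\begin{proposition}\label{prop:soft}
Let Assumption~\ref{ass} hold and let $L\ge0$. The function $\Jh^L$ is even, convex and lower semicontinuous on $K$. If $|z|<1$, then $-\frac1na_L(n,y)\to\Jh^L(z)$ for every sequence $(n,y)\to z$.
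\end{proposition}

The next proposition is the heart of the paper. It says that the limits $n\to\infty$ and $L\to\infty$ commute.

\begin{proposition}\label{prop:remove}
Let Assumption~\ref{ass} hold and let $|z|<1$. For every sequence $(N,y_N)\to z$ with $y_N\ne0$,
\[
\limsup-\frac1N\E\log Z_N(\cdot,y_N)\le\Jh(z).
\]
\end{proposition}

We will use concentration in the following form.

\begin{lemma}\label{lem:conc}
Let Assumption~\ref{ass} hold. Let $X_1,\dots,X_m$ be nonempty finite sets of walks with $n$ steps, and put $G_k:=\log\sum_{x\in X_k}e^{-\beta H(\omega,x)}$. Then, for $u>0$,
\begin{align}
\mathbb P\big(|G_k-\E G_k|\ge u\big)&\le2\exp\Big(-\frac{u^2}{4\beta^2M^2n}\Big),\label{eq:tail}\\
\E\log\sum_{k=1}^m e^{G_k}&\le\max_k\E G_k+\log m+2\beta M\sqrt{n\log m}.\label{eq:select}
\end{align}
\end{lemma}

\begin{proof}
Changing one type changes $G_k$ by at most $2\beta M$. By Theorem~\ref{thm:bdd}, $\E e^{t(G_k-\E G_k)}\le e^{t^2\beta^2M^2n}$ for all $t\in\R$, which implies \eqref{eq:tail}. By Jensen's inequality it also gives $\E\max_k(G_k-\E G_k)\le t^{-1}\log m+t\beta^2M^2n$ for $t>0$. Optimizing in $t$ yields \eqref{eq:select}.
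\end{proof}

\section{Proofs}\label{sec:proofs}

Constants $C$ depend only on $d$, $\beta$ and $M$. Constants $C_L$ may also depend on $L$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

We first deduce the theorem and its corollaries from Propositions~\ref{prop:soft} and \ref{prop:remove}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step 1 Properties of $\Jh$.

By Proposition~\ref{prop:soft} and \eqref{eq:bounds}, $\Jh$ is bounded, even, convex and lower semicontinuous. In particular it is continuous in the interior of $K$, it is minimal at $0$, and
\begin{equation}\label{eq:radial}
\lim_{t\uparrow1}\Jh(tz)=\Jh(z)\qquad\text{for all }z\in K.
\end{equation}

\step 2 Proof of (i).

Let $(n,y)\to z$. Since $Z_n\le Z_n^L$, we have $\liminf-\frac1n\E\log Z_n(\cdot,y)\ge\Jh^L(z)$ for every $L$. Together with Proposition~\ref{prop:remove}, this proves (i) with $\E\log Z_n$ in place of $\log Z_n$. We now apply \eqref{eq:tail} with $u=n^{3/4}$. As $\#Y_n\le(2n+1)^d$, the Borel--Cantelli lemma shows that almost surely
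\[
\max_{y\in Y_n\setminus\{0\}}\big|\log Z_n(\omega,y)-\E\log Z_n(\cdot,y)\big|=o(n).
\]
On this event, (i) holds for all sequences simultaneously.

\step 3 Proof of (ii) and (iii).

The sum in (ii) has polynomially many terms, so it can be replaced by its largest term. Along any subsequence on which the maximizing $y/n$ converges, the first part of (i) gives the upper bound. The second part of (i) gives the lower bound $\sup_{|z|<1}(\Phi(z)-\Jh(z))$. By \eqref{eq:radial} this supremum equals the maximum over $K$. Finally, (iii) follows from (ii) with $\Phi=0$ and from (i) with $z=0$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:ground} and \ref{cor:isaw}]
There are at most $(2d)^n$ chains. Hence, with prescribed or with free ends,
\[
0\le\frac1n\min H+\frac1{\beta n}\log Z_n\le\frac{\log(2d)}\beta .
\]
By Theorem~\ref{thm:main}, the lower and upper limits of $\frac1n\min H$ almost surely lie in the interval of length $\beta^{-1}\log(2d)$ with left endpoint $\beta^{-1}\Jh(z;\beta)$, where $z=0$ for free ends. Letting $\beta\to\infty$ proves Corollary~\ref{cor:ground}.

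For Corollary~\ref{cor:isaw} we use one type, inverse temperature $1$, and $W(u)=-\beta$ for $|u|=1$, $W(u)=0$ otherwise. Then $-H=\beta(n+m(x))$, so $Z_n=e^{\beta n}c_n(\beta)$. A polygon with $n+1$ steps corresponds to $2(n+1)$ chains with $|y|=1$, each of which has one more contact than the polygon. The claim follows from Theorem~\ref{thm:main}~(iii).
\end{proof}

\subsection{Properties of $\Jh^L$, proof of Proposition~\ref{prop:soft}}

\begin{lemma}\label{lem:glue}
For $y\in Y_n$ and $u\in Y_r$ we have
\begin{equation}\label{eq:extend}
a_L(n+r,y+u)\ge a_L(n,y)-C_Lr .
\end{equation}
For $y_1\in Y_{n_1}$, $y_2\in Y_{n_2}$ and every integer $r\ge(n_1+n_2)^{2/3}$ we have
\begin{equation}\label{eq:glue}
a_L(n_1+n_2+2r,y_1+y_2)\ge a_L(n_1,y_1)+a_L(n_2,y_2)-C_Lr .
\end{equation}
\end{lemma}

\begin{proof}
For each $u\in Y_r$ fix a walk $\gamma_u$ with $r$ steps and displacement $u$. Appending $\gamma_u$ to a walk adds $r$ monomers, and at most $r$ old monomers cease to be single. Each of these at most $2r$ monomers changes $\beta H+LD$ by at most $\beta M+L$. This proves \eqref{eq:extend}.

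For \eqref{eq:glue}, let $x$ and $x'$ be walks that contribute to $Z^L_{n_1}(\cdot,y_1)$ and $Z^L_{n_2}(\cdot,y_2)$. Consider the walk that follows the steps of $x$, $\gamma_u$, $x'$ and $\gamma_{-u}$, in this order. With the convention $v(0):=1$, the quantity
\[
I(u):=\sum_{i=0}^{n_1}\sum_{j=0}^{n_2}v(x_i-y_1-u-x_j')
\]
bounds both the number of coincidences between the two long pieces and their mutual interaction. We have $\sum_uI(u)\le(M+1)(n_1+1)(n_2+1)\le(M+1)r^3$, and $\#Y_r\ge r^2$ because $d\ge2$. Thus there is $u=u(x,x')\in Y_r$ with $I(u)\le(M+1)r$.

For this $u$, at most $4r+2I(u)$ monomers are new or cease to be single. Therefore $\beta H+LD$ for the new walk exceeds the sum of its values on the two pieces by at most $C_Lr$. Here $x'$ carries the shifted types $\omega'=(\omega_{n_1+r+i})_{i\ge0}$. The new walk determines $x$ and $x'$, so
\[
Z^L_{n_1+n_2+2r}(\omega,y_1+y_2)\ge e^{-C_Lr}Z^L_{n_1}(\omega,y_1)\,Z^L_{n_2}(\omega',y_2).
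\]
Taking logarithms and expectations gives \eqref{eq:glue}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:soft}]
Lower semicontinuity follows from the definition by a diagonal argument. Reversing the walk and the order of the types shows, by (W1), that $a_L(n,y)=a_L(n,-y)$. Hence $\Jh^L$ is even.

\step 1 Many copies of one block.

Let $n\ge30^3$ and $y\in Y_n$. We claim that for every $k\ge1$ there is $N_k$ with $ky\in Y_{N_k}$ and
\begin{equation}\label{eq:many}
0\le N_k-kn\le30n^{2/3}(k-k^{2/3}),\qquad a_L(N_k,ky)\ge k\,a_L(n,y)-C_L(N_k-kn).
\end{equation}
For $k=1$ take $N_1=n$. For $k\ge2$ write $k=k_1+k_2$ with $k_1=\lfloor k/2\rfloor$. By induction, $N_{k_1}+N_{k_2}\le2kn$. We apply \eqref{eq:glue} with $r=\lceil(2kn)^{2/3}\rceil$ and set $N_k:=N_{k_1}+N_{k_2}+2r$. Now \eqref{eq:many} follows, with the same constant $C_L$, because $2r\le6(kn)^{2/3}$ and $k_1^{2/3}+k_2^{2/3}\ge\frac65k^{2/3}$.

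\step 2 Existence of the limit.

Let $z\in K$, $\varepsilon\in(0,1)$ and $|z^*-(1-\varepsilon)z|<\varepsilon$. We claim that every sequence $(N,y^*)\to z^*$ satisfies
\begin{equation}\label{eq:compare}
\limsup-\frac1Na_L(N,y^*)\le(1-\varepsilon)\Jh^L(z)+C_L\varepsilon .
\end{equation}
Take any sequence $(n,y)\to z$. Fix one of its members with $n\ge30^3$ so large that
\[
|z^*-(1-\varepsilon)y/n|<\varepsilon-30n^{-1/3}.
\]
Put $k:=\lfloor(1-\varepsilon)N/n\rfloor$, $r:=N-N_k$ and $u:=y^*-ky$. Then $r\ge(\varepsilon-30n^{-1/3})N$, so $|u|\le r$ for large $N$. Moreover $|u|\equiv r \bmod 2$. By \eqref{eq:many} and \eqref{eq:extend},
\[
a_L(N,y^*)\ge k\,a_L(n,y)-C_L(N-kn).
\]
We divide by $N$ and let first $N\to\infty$ and then $n\to\infty$. Taking the infimum over the sequences $(n,y)\to z$ gives \eqref{eq:compare}.

If $|z|<1$, we may choose $z^*=z$ and let $\varepsilon\to0$. This proves the asserted convergence.

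\step 3 Convexity.

Let $|z_1|,|z_2|<1$ and $t\in(0,1)$. We apply \eqref{eq:glue} with $n_1=\lfloor tN\rfloor$, $n_2=N-n_1$, $r=\lceil N^{2/3}\rceil$ and $(n_i,y_i)\to z_i$. By Step~2, the limit $N\to\infty$ shows that $\Jh^L$ is convex in the interior of $K$. For any $z\in K$, \eqref{eq:compare} with $z^*=(1-\varepsilon)z$ and lower semicontinuity give $\Jh^L((1-\varepsilon)z)\to\Jh^L(z)$ as $\varepsilon\to0$. Hence $\Jh^L$ is convex on all of $K$.
\end{proof}

\subsection{Removal of the approximation, proof of Proposition~\ref{prop:remove}}

We begin with the geometric construction, which is deterministic. Let $s\ge10$ be even and $P:=s+8$. For $k\in\Z^d$ we define the \emph{cell}, the \emph{displaced cell} and the \emph{enlarged cell}
\[
Q_k:=sk+\{0,\dots,s-1\}^d,\quad \hat Q_k:=Pk+\{4,\dots,P-5\}^d,\quad Q_k^+:=Pk+\{3,\dots,P-4\}^d .
\]
Let $T:\Z^d\to\Z^d$ be the map that translates each $Q_k$ onto $\hat Q_k$. It opens corridors of eight layers between the cells. The \emph{residue} of a coordinate is its class modulo $P$, so the corridors consist of the residues $-4,\dots,3$.

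\begin{lemma}[Repair]\label{lem:repair}
Let $x$ be a walk with $n$ steps that visits at least two cells, and let $w$ be the number of its steps between different cells. Let $\mathcal B$ be a set of visited cells, called \emph{bad}, which contains
\begin{itemize}
\item[(a)] the cells of $x_0$ and $x_n$,
\item[(b)] every visited cell having a site within distance $1$ of a site that is visited more than once,
\item[(c)] a cell $Q_k$ for which $k_1$ is maximal among the visited cells.
\end{itemize}
Call the other visited cells \emph{good}. Let $p\neq q$ be sites in the displaced cells that contain $Tx_0$ and $Tx_n$, respectively. There is $C_1=C_1(d)$ such that for every
\[
N\ge n+8w+C_1s^d\,\#\mathcal B\qquad\text{with}\quad N\equiv|q-p| \bmod 2
\]
there is a chain $\hat x$ with $N$ steps from $p$ to $q$ with the following property. For each good cell $Q_k$, the sites and bonds of $\hat x$ inside $\hat Q_k$ are exactly the images under $T$ of those of $x$ inside $Q_k$.
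\end{lemma}

\begin{proof}
\step 1 One path and some cycles.

By (a) and (b), each visited site of a good cell lies on exactly two bonds, and each of these is traversed once. We select certain edges between neighbouring visited cells and call them \emph{links}.
\begin{itemize}
\item If one of the two cells is good, the links are the bonds of $x$ between them.
\item If both cells are bad, we choose one link if $x$ passes between them an odd number of times, and two links otherwise.
\end{itemize}
Every bad cell then has at least one link. The number of its links has the parity of the number of steps of $x$ that enter or leave it.

We build a subgraph of $\Z^d$ from three kinds of pieces. First, we take the images under $T$ of the sites and bonds of $x$ inside good cells. Second, for each link $\{a,b\}$ we take the straight segment from $Ta$ to $Tb$. At an end that belongs to a bad cell $Q_k$ we shorten this segment by one step. It then ends at a site of $Q_k^+\setminus\hat Q_k$, which we call a \emph{terminal} of the cell. Different links give different terminals. We count $p$ and $q$ as further terminals of their cells. Each bad cell now has an even number of terminals, and a cell containing both $p$ and $q$ has at least four.

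Third, we fill the bad cells. The cube $Q_k^+$ has even side length, so it has a Hamiltonian cycle. The terminals divide this cycle into arcs, and we take every second arc. Of the two possible choices we make one in which no arc joins $p$ to $q$.

In the resulting graph $p$ and $q$ have degree one and all other vertices have degree two. So it is the disjoint union of a path from $p$ to $q$ and some cycles.

\step 2 Auxiliary squares and gates.

For each bad cell $Q_k$, each pair $i\ne j$ and each choice of $m_i\in\{k_i,k_i+1\}$, $m_j\in\{k_j,k_j+1\}$, we add the boundary of the square
\[
\big\{u:\ Pm_i-3\le u_i\le Pm_i+2,\ \ Pm_j-3\le u_j\le Pm_j+2,\ \ u_l=Pk_l+4\text{ for }l\ne i,j\big\}.
\]
A square that arises from several cells is added only once. On a square, exactly the coordinates $i$ and $j$ have residues in $\{-3,\dots,2\}$. On the graph of Step~1, at most one coordinate has such a residue. Hence the squares are disjoint from that graph and from each other. We denote the enlarged graph by $\Gamma$.

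The \emph{gate} between the cells $Q_{k-e_i}$ and $Q_k$ is
\[
Pk+\big\{u:\ u_i\in\{-2,-1,0,1\},\ \ 2\le u_l\le P-3\text{ for }l\ne i\big\}.
\]
Each cell has $2d$ gates. The gates are pairwise disjoint and do not meet any enlarged cell. The part of $\Gamma$ in a gate consists of \emph{columns}, that is, four consecutive sites in direction $e_i$ together with the three edges between them. Each column comes from a link or from a side of a square. The construction has two further properties.
\begin{itemize}
\item[(G1)] Any two non-opposite gates of a bad cell contain columns of one and the same square.
\item[(G2)] Every component of $\Gamma$ contains a column in a gate of a bad cell.
\end{itemize}
Property (G1) holds by the choice of the squares, and it gives (G2) for the squares. An arc in a bad cell has an end at the segment of a link, since $p$ is not joined to $q$, and this segment crosses a gate of the cell. From a good cell, or from a link between good cells, we reach such a segment by following $x$ to the next bad cell. This proves (G2).

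\step 3 Merging.

We treat the gates of the bad cells one after the other. For a given gate, fix a Hamiltonian path of its cross-section $\{2,\dots,P-3\}^{d-1}$. Number the columns $c_1,c_2,\dots$ in the order in which this path meets them.

For $r=1,2,\dots$ we do the following if $c_r$ and $c_{r+1}$ lie in different components of the current graph. We use the two layers $u_i\in\{-2,-1\}$ if $r$ is odd, and $u_i\in\{0,1\}$ if $r$ is even. From both columns we remove the edge between these layers. Then, in each of the two layers, we join the two columns along the piece of the Hamiltonian path that lies between them.

The removed edges are still present at that moment, because consecutive operations use different layers. The inserted sites are vacant, because no column lies between $c_r$ and $c_{r+1}$ and different pieces have disjoint interiors. Degrees do not change. At least one of the two components is a cycle, so the operation merges them into one cycle or into one path from $p$ to $q$. In particular, sites that were in one component stay in one component. After a gate has been treated, all of its columns lie in one component.

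Consider the graph after all these gates have been treated. By (G1), the columns in the $2d$ gates of a bad cell $Q$ lie in a single component $\Gamma_Q$. Let $Q$ and $Q'$ be bad cells that $x$ visits in succession, with only good cells in between. Either they are neighbours and share a gate, or the piece of $x$ between them yields a path in $\Gamma$ from a gate of $Q$ to a gate of $Q'$. In both cases $\Gamma_Q=\Gamma_{Q'}$. Since $x$ visits every bad cell, all $\Gamma_Q$ coincide. By (G2) the graph is connected, so it is a chain from $p$ to $q$.

\step 4 The length.

The good cells contribute at most $n+1$ sites, and the links at good cells at most $8w$ further sites. All other sites lie in the links between bad cells, or in the enlarged cells, squares and gates of bad cells. Their number is at most $C(d)s^d\#\mathcal B$. For suitable $C_1$ the chain therefore has at most $N$ steps. Its number of steps has the parity of $|q-p|$, and hence of $N$.

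Let $Q_k$ be the cell from (c). The chain lies in the half-space $u_1\le P(k_1+1)+2$. One of the squares of $Q_k$ has a side in the boundary of this half-space. That side is unchanged, since it does not cross a gate of a visited cell. We replace one of its edges by a hairpin in direction $e_1$, of the depth needed to reach exactly $N$ steps. None of the Steps 2--4 affects a displaced good cell.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remove}]
Let $R\ge3d$ be an even integer, which will tend to infinity at the end. We set
\[
s:=R^2,\qquad\delta:=R^{-2d-1},\qquad L:=3C_0/\delta,\qquad \eta(R):=\Big(\frac{\log R}R\Big)^{1/2}+g(R).
\]
The \emph{core} of the cell $Q_k$ is $sk+\{R,\dots,s-R-1\}^d$. The sites outside all cores form the \emph{wall}, which has density at most $2d/R$. Different cores are at distance at least $2R+1$. In Steps 1--4, $R$ is fixed and $N$ is sufficiently large, depending on $R$.

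\step 1 The ends and the length of the competitor.

We choose $p\in\hat Q_0$ such that $q:=p+y_N$ lies in a displaced cell $\hat Q_{k^*}$. This is possible because, in each coordinate, only eight of the $s$ values are excluded. Put $y:=sk^*$, so that $y=\frac sPy_N+O(s)$. Let $C_2:=24d+(2d+2)C_1$, and let $n$ be the largest even integer with $(1+C_2/R)\,n\le N$. Then
\begin{equation}\label{eq:zR}
\frac yn\to z_R:=\Big(1+\frac{C_2}R\Big)\frac sP\,z\qquad\text{as }N\to\infty .
\end{equation}
We take $R$ so large that $|z_R|<1$. Since $|y|$ is even, $y\in Y_n$ for large $N$.

\step 2 Selection of a skeleton.

The walks with $D(x)>\delta n$ contribute at most $e^{C_0n-L\delta n}=e^{-2C_0n}$ to $Z_n^L(\omega,y)$. A single walk with $D\le2$ contributes at least $e^{-\beta Mn-2L}$, which is larger. Thus the walks with $D(x)\le\delta n$ contribute at least half of $Z_n^L(\omega,y)$.

By averaging, each of these walks can be translated by a vector in $Q_0$ so that at most $2d(n+1)/R$ of its monomers lie in the wall. The translated walk starts in $Q_0$ and ends in $Q_{k^*}$. We \emph{mark} the indices $0$ and $n$, the indices in the wall and the indices that are not single. The set $I$ of marked indices satisfies
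\begin{equation}\label{eq:marked}
\#I\le3dn/R .
\end{equation}
The \emph{skeleton} of the walk is $\sigma=(I,(x_i)_{i\in I})$.

We count the skeletons. Suppose that $I$ has $j$ gaps, of lengths $r_1,\dots,r_j$ with sum $n$. There are at most $(en/j)^j$ such sets $I$. For each of them there are at most $s^d\prod_l(3r_l)^d\le s^d(3n/j)^{dj}$ choices of positions. In view of \eqref{eq:marked}, the number of skeletons is at most $\exp(CnR^{-1}\log R)$.

Let $X_\sigma$ be the set of all walks with skeleton $\sigma$. We drop the factor $e^{-LD}\le1$ and apply \eqref{eq:select}. This yields a deterministic skeleton $\sigma$, among those just counted, with
\begin{equation}\label{eq:skeleton}
a_L(n,y)\le\E\log\sum_{x\in X_\sigma}e^{-\beta H(\omega,x)}+Cn\,\eta(R).
\end{equation}

\step 3 Factorization over the cores.

A maximal interval of unmarked indices is placed inside one core. This is the only core within distance $1$ of the preceding marked monomer, so it is determined by $\sigma$. For a core $c$, let $I_c$ be the set of unmarked indices belonging to it. Let $X_c$ be the set of injective maps $I_c\to c$ that avoid the marked positions and for which, together with the marked positions, consecutive indices are neighbours. Then $X_\sigma=\prod_cX_c$.

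Let $H_c$ be the sum of the terms of $H$ with both indices in $I_c$, and put
\[
f_c:=\E\log\sum_{\xi\in X_c}e^{-\beta H_c(\omega,\xi)}\le C_0\,\#I_c\le C_0s^d .
\]
The remaining terms of $H$ contain a marked index or join two different cores. Hence $|H-\sum_cH_c|\le M\#I+n\,g(R)$ on $X_\sigma$.

Fix one walk $x\in X_\sigma$. It visits more than one cell, since it has more than $s^d$ single indices. We can choose a set $\mathcal B$ as in Lemma~\ref{lem:repair} with $\#\mathcal B\le(2d+1)\delta n+3$, and thus
\begin{equation}\label{eq:bad}
s^d\,\#\mathcal B\le(2d+2)\,n/R .
\end{equation}
Call a core good if its cell is good. From \eqref{eq:marked}--\eqref{eq:bad} we obtain
\begin{equation}\label{eq:upper}
a_L(n,y)\le\sum_{c\text{ good}}f_c+Cn\,\eta(R),\qquad\sum_{c\text{ good}}\#I_c\ge n-Cn/R .
\end{equation}

\step 4 Repair.

A step between different cells starts in the wall, so $w\le3dn/R$. By \eqref{eq:bad} and the choice of $n$, Lemma~\ref{lem:repair} provides a chain $\hat x$ with $N$ steps from $p$ to $q=p+y_N$. For each index $i$ with $x_i$ in a good cell, define $\pi(i)$ by $\hat x_{\pi(i)}=Tx_i$. The map $\pi$ is injective and deterministic.

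In a good cell the marked monomers are exactly those in the wall. Every maximal interval of $I_c$, together with its two marked neighbours, is mapped by $\pi$ onto an interval, possibly in reverse order. No other monomer of $\hat x$ lies in $Tc$. Therefore we may choose $\xi_c\in X_c$ arbitrarily for each good core $c$, and move the monomer $\pi(i)$ to $T\xi_c(i)$ for all $i\in I_c$. The result is again a chain with $N$ steps from $p$ to $q$, and different choices give different chains.

The displaced cores are more than $R$ apart. By (W1) and (W2), the energy of the new chain is at most
\[
\sum_{c\text{ good}}H_c\big((\omega_{\pi(i)})_{i\in I_c},\xi_c\big)+M\Big(N+1-\sum_{c\text{ good}}\#I_c\Big)+N\,g(R).
\]
The types are independent and identically distributed, so $(\omega_{\pi(i)})_{i\in I_c}$ has the same law as $(\omega_i)_{i\in I_c}$. We sum over all choices of the $\xi_c$ and take logarithms and expectations. Using \eqref{eq:upper} and $N-n\le CN/R$, we arrive at
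\[
\E\log Z_N(\cdot,y_N)\ge\sum_{c\text{ good}}f_c-CN\eta(R)\ge a_L(n,y)-CN\eta(R).
\]

\step 5 Conclusion.

By Proposition~\ref{prop:soft}, \eqref{eq:zR} and $\Jh^L\le\Jh$,
\[
\limsup-\frac1N\E\log Z_N(\cdot,y_N)\le\frac{\Jh(z_R)}{1+C_2/R}+C\eta(R).
\]
As $R\to\infty$ we have $z_R\to z$ and $\eta(R)\to0$. The function $\Jh$ is convex and bounded by Proposition~\ref{prop:soft} and \eqref{eq:bounds}, hence continuous at the interior point $z$. This completes the proof.
\end{proof}

\subsection{The case of ergodic sequences, proof of Proposition~\ref{prop:example}}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $S=\R/\Z$, let $\theta$ be irrational, and let $\omega_i=\omega_0+i\theta$ with $\omega_0$ uniformly distributed. This sequence is stationary and ergodic. Put $w_k:=2^{4^k}$ and
\[
\Lambda:=\{m\in\mathbb N:\ m\equiv1 \bmod 4,\ \ w_k\le m\le3w_k\text{ for some }k\ge1\}.
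\]
We define $W(a,b,u):=-1$ if $|u|=1$ and $a-b\in\pm\theta\Lambda$ modulo $1$, and $W:=0$ otherwise. For every $\omega_0$, $-H(\omega,x)$ is then the number of \emph{rewarded contacts}, that is, of pairs $i<j$ with $|x_i-x_j|=1$ and $j-i\in\Lambda$. Let $t_n$ be its maximum over all chains with $n$ steps. Since $e^{\beta t_n}\le Z_n(\omega)\le4^ne^{\beta t_n}$, it suffices to prove
\[
\limsup_{n\to\infty}\frac{t_n}n\ge1,\qquad\liminf_{n\to\infty}\frac{t_n}n\le\frac{11}{12}.
\]

\step 1 Flat spirals.

Let $w=w_k$. Consider the chain that moves right, up, left and down in turn, with side lengths
\[
w,\ 1,\ w+1,\ 2,\ \dots,\ w+k,\ k+1 .
\]
It has $(k+1)(w+k+1)$ steps. For $0\le j\le k-2$, the horizontal sides of lengths $w+j$ and $w+j+2$ lie in adjacent rows and are traversed in the same direction. They form at least $w$ contacts, each with index difference $2w+4j+5\in\Lambda$. Hence there are at least $(k-1)w$ rewarded contacts, which proves the first inequality.

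\step 2 Intermediate lengths.

Let $w=w_k$ and $n=w^3<w_{k+1}$. Consider a chain with $n$ steps and $t$ rewarded contacts. All of them have index difference at most $3w$. Call a lattice edge \emph{full} if it is a bond or a rewarded contact. Call a unit square \emph{perfect} if its four edges are full.

We claim that only $O(w^2)$ perfect squares contain more than one bond. Three bonds are impossible because $3\notin\Lambda$. Two adjacent bonds, or two opposite bonds traversed in opposite directions, would produce two elements of $\Lambda$ that differ by $2$. So the corners are $x_i,x_{i+1},x_{i+m+1},x_{i+m}$, in cyclic order, with $m\le3w$.

The piece of the chain from $x_{i+1}$ to $x_{i+m}$ and the diagonal joining these two points form a Jordan curve. The other diagonal crosses this curve exactly once. Hence the curve separates $x_0,\dots,x_i$ from $x_{i+m+1},\dots,x_n$. One of these two pieces is enclosed and so has at most $(m+1)^2$ sites. This leaves $O(w^2)$ values of $i$, and the claim follows.

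There are at most $n+1$ perfect squares. The number of edges that are not full but have an occupied endpoint is at most $4(n+1)-2n-2t=2(n-t)+4$. A square that contains a bond and is not perfect contains such an edge. So there are at most $4(n-t)+8$ such squares, each with at most three bonds. Since every bond lies in two squares,
\[
2n\le n+O(w^2)+12(n-t).
\]
Thus $t\le\frac{11}{12}n+O(w^2)$, which proves the second inequality.
\end{proof}

\appendix
\section{Appendix}

\begin{theorem}[Bounded differences, {\cite{McD}}; see also {\cite[Thm.~6.2]{BLM}} and its proof]\label{thm:bdd}
Let $\xi_0,\dots,\xi_n$ be independent random variables. Let $G$ be a measurable function of them that changes by at most $c$ when one argument is changed. Then, for all $t\in\R$,
\[
\E\exp\big(t(G-\E G)\big)\le\exp\big(t^2c^2(n+1)/8\big).
\]
\end{theorem}

\end{document}
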